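\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Small tight irreducible affine vector space partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma_q(n)$ be the minimum size of a tight irreducible affine vector space partition of $\AG(n-1,q)$. We show that $\sigma_q(n)/n$ converges for every $q$, that the limit exceeds $q-1$, and that it equals $(\frac12+o(1))q^2$ as $q$ grows. In the binary case we prove $(15n-4)/14\le\sigma_2(n)\le\lfloor 3n/2\rfloor-2$ for $n\ge 6$. The conjecture that the binary limit is $3/2$ remains open.
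\end{abstract}

\section{Introduction}

An \emph{affine vector space partition}, or \emph{avsp}, of $\AG(d,q)$ is a partition of its points into proper affine subspaces. It is \emph{tight} if no nonzero translation fixes all of its elements. It is \emph{irreducible} if the only affine subspaces that are unions of elements are the elements themselves and the whole space. Bamberg, Filmus, Ihringer, and Kurz \cite{BFIK} regard these objects as living in $\PG(n-1,q)$, where $n=d+1$, and write $\sigma_q(n)$ for the minimum size of a tight irreducible avsp. They proved
\[
  \sigma_2(n)\le\left\lfloor\tfrac{3n-3}{2}\right\rfloor\qquad(n\ge4),
\]
computed $\sigma_2(n)=4,6,7,8,10$ for $n=4,\dots,8$, and asked for the value of $\lim_{n\to\infty}\sigma_q(n)/n$.

Filmus et al.\ \cite{FHK} conjectured that the binary limit is $3/2$ and proved $\sigma_2(n)\ge n$. Tarannikov \cite{Tar} showed that every tight avsp of $\AG(d,q)$ has at least $(q-1)d+1$ elements and classified the cases of equality. This gives $\sigma_q(n)\ge(q-1)(n-1)+2$ for $n\ge5$, which to our knowledge was the best lower bound for large $n$. For general $q$, the tight irreducible examples in \cite{AS,BFIK,GP} have size exponential in the dimension. More is known for partitions into subcubes, where irreducibility only refers to subcubes. Examples of size $q(q-1)(d-1)+1$ are given in \cite{FHK}, and their optimality for $q=2$ was recently proved in \cite{Fil}.

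Here we show that $\lambda_q=\lim_{n\to\infty}\sigma_q(n)/n$ exists for every prime power $q$, and we determine it asymptotically in $q$. With an absolute constant $C$ we have
\begin{equation}\label{eq_main}
  \frac{q^2}{2}-Cq^{3/2}\;\le\;\lambda_q\;\le\;\frac{(q-1)(q^2+q-1)}{2q-1}\;<\;\frac{q^2}{2}+\frac q4 .
\end{equation}
The lower bound in \eqref{eq_main} says nothing for small fields. By a different argument we prove that
\begin{equation}\label{eq_all}
  \sigma_q(n)\ge(q-1)(n-1)+1+\frac{n-4}{8q-2}
\end{equation}
for all $q$. So over every field irreducibility forces a linear number of additional elements. For $q=2$ we also improve the upper bound of \cite{BFIK} by one for every odd $n\ge9$. We do not settle the binary conjecture: our results give $\frac{15}{14}\le\lambda_2\le\frac32$.

Section~\ref{sec_prelim} fixes the notation and extracts the consequences of irreducibility that we need. Section~\ref{sec_constr} contains the constructions and the existence of the limit. The lower bound in \eqref{eq_main} is proved in Section~\ref{sec_large}, and \eqref{eq_all} in Section~\ref{sec_all}. Some open problems are collected in Section~\ref{sec_concl}. No proof relies on a computer or on the cited results.

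\section{Preliminaries and consequences of irreducibility}\label{sec_prelim}

We work in $V=\F_q^d$ and call nonempty affine subspaces \emph{flats}. The direction of a flat $A$ is the linear subspace $\vec A=A-A$. A \emph{cell} of an avsp is a flat that is a union of elements. Every avsp has an \emph{irreducible coarsening}: among the avsps that it refines, take one of minimum size. An avsp of size $m$ has an element of codimension at most $\log_q m$. The $q$ parallel hyperplanes on which a nonzero linear form is constant are its \emph{layers}. The following facts are standard.

\begin{lemma}\label{lem_basic}
Consider a partition of an affine space into flats.
\begin{enumerate}
\item[(a)] Any two distinct elements lie in different layers of some form.
\item[(b)] For a nonzero form, the elements contained in a layer cover the same number of points for each of its layers.
\end{enumerate}
\end{lemma}
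\begin{proof}
If $a+\vec A$ and $b+\vec B$ are disjoint, then $a-b\notin\vec A+\vec B$, which gives (a). An element that lies in no layer meets all layers in equally many points, which gives (b).
\end{proof}

Let $\cA$ be an avsp of $V$ and let $K\le V$. We call the cosets of $K$ the \emph{$K$-fibres}. For $A\in\cA$ put
\[
  W_K(A)=\{\xi\in K^*:\xi(\vec A\cap K)=0\},\qquad k_K(A)=\dim W_K(A),\qquad w_K(A)=q^{-k_K(A)} .
\]
We call $w_K(A)$ the \emph{weight} of $A$ and extend $w_K$ additively to sets of elements. If $A$ meets a fibre $F$, then its \emph{trace} $A\cap F$ has density $w_K(A)$ in $F$. So the elements meeting a fibre have total weight $1$.

A nonzero $\xi\in K^*$ divides each fibre into $q$ layers, and a trace of $A$ lies in one layer iff $\xi\in W_K(A)$. By Lemma~\ref{lem_basic}(a), distinct elements $A,B$ that meet a common fibre satisfy $W_K(A)\cap W_K(B)\ne0$. If $T\le K^*$ has annihilator $K'=T^\perp\le K$, then $W_{K'}(A)$ consists of the restrictions of the forms in $W_K(A)$. Hence
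\[
  k_{K'}(A)=k_K(A)-\dim\bigl(W_K(A)\cap T\bigr).
\]

\begin{definition}
Join two elements of $\cA$ if they meet a common $K$-fibre. The connected components of this graph are the \emph{$K$-components}. A fibre \emph{belongs} to the component whose elements meet it.
\end{definition}

Passing to a subspace of $K$ decreases neither the weights nor the number of components. If $\cA$ is tight and $K\ne0$, then some component has at least two elements.

\begin{lemma}\label{lem_comp}
Let $\cA$ be irreducible with at least two $K$-components, and let $X$ be a $K$-component with $\#X\ge2$. Then
\begin{enumerate}
\item[(a)] $w_K(X)\ge\frac32$;
\item[(b)] there are two $K$-fibres such that the elements meeting both have total weight $\mu$ with $0<\mu\le\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
By irreducibility the union $Y$ of $X$ is not a flat. So it contains three points, not necessarily distinct, whose affine span is not contained in $Y$. Let $F_1,F_2,F_3$ be their fibres. No element $A$ meets all three, since the flat $A+K\subseteq Y$ would then contain the three points. Summing the weights over the three fibres gives $3\le2w_K(X)$.

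Suppose that (b) fails. If a fibre $F$ shares an element with each of $F'$ and $F''$, then it shares weight more than $\frac12$ with each, so some element meets all three. Sharing an element is therefore transitive, and any two fibres belonging to $X$ share an element. But then some element meets $F_1$, $F_2$, and $F_3$, a contradiction.
\end{proof}

Both lower bounds are proved by shrinking $K$ step by step to $0$ while following a suitable potential. Successively smaller fibres are also used in \cite[Lemma 10]{Tar}, and the proof in \cite{Fil} follows the rank of the incidence matrix of elements and fibres along a coordinate flag.

\section{Constructions of small tight irreducible avsps}\label{sec_constr}

\subsection{Two recursive constructions}

Our constructions put partitions on parallel hyperplanes and join some of their elements. This idea comes from \cite[Section 6]{BFIK} and from the merging lemma of \cite{FHK}. We say that $K\le V$ \emph{moves} a flat $A$ if $K\not\le\vec A$.

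\begin{lemma}\label{lem_glue}
Let $\cA$ be a tight irreducible avsp of $\AG(d,q)$ of size $m$, and let $K$ be a $k$-dimensional subspace that moves exactly $s$ elements, where $0<s<m$. Then $\AG(d+1+(q-1)k,q)$ has a tight irreducible avsp of size $m+(q-1)s$ in which some $k$-dimensional subspace again moves exactly $s$ elements.
\end{lemma}
\begin{proof}
Write $V=U\times K$ and consider $U\times K^q\times\F_q$ with points $(u,(x_b)_{b\in\F_q},z)$. For each unmoved element $A=A_0\times K$ take the flat $A_0\times K^q\times\F_q$. For each moved element $A$ and each $b\in\F_q$ take
\[
  A^{(b)}=\{z=b,\ (u,x_b)\in A\}.
\]
On the layer $z=b$ these flats induce the preimage of $\cA$ under the projection to $(u,x_b)$. So they form an avsp of the stated size, and the $b$-th copy of $K$ moves exactly the $s$ flats $A^{(b)}$. A vector common to all directions has $z=0$, and then $(u,x_b)=0$ for all $b$ because $\cA$ is tight.

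Let $Z$ be a proper cell. It contains no layer $z=b$, since it would then also contain an element meeting all layers. As $\cA$ is irreducible, each layer meets at most one element contained in $Z$. So if $Z$ is not a single element, it contains some $A^{(b)}$ and $B^{(b')}$ with $b\ne b'$. These are the sections of $Z$ with two parallel hyperplanes and thus have the same direction. This is impossible, since the $b$-th copy of $K$ moves only the first.
\end{proof}

\begin{lemma}\label{lem_pad}
If $d\ge2$ and $\AG(d,q)$ has a tight irreducible avsp $\cA$ of size $m$, then $\AG(d+1,q)$ has one of size at most $m+(q-1)^2\log_qm$.
\end{lemma}
\begin{proof}
No element of $\cA$ is a hyperplane. Otherwise all parallel hyperplanes would be cells, hence elements, contrary to tightness.

Take $B\in\cA$ of codimension $c\le\log_qm$ and a complete flag of flats $B=F_0\subset\dots\subset F_c=V$. The translates of $F_{j-1}$ in $F_j\setminus F_{j-1}$, for $1\le j\le c$, partition $V\setminus B$ into $(q-1)c$ flats, among them a hyperplane $H$. Partition $V\times\F_q$ into $B\times\F_q$, the flats $A\times\{0\}$ with $A\in\cA\setminus\{B\}$, and copies of those $(q-1)c$ flats in each $V\times\{b\}$ with $b\ne0$. Let $\cA'$ be an irreducible coarsening.

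No element of $\cA'$ contains $V\times\{0\}$, as it would also contain $B\times\F_q$. Since $\cA$ is irreducible, $\cA'$ induces $\cA$ on $V\times\{0\}$. Let $(v,z)$ be common to all directions in $\cA'$. If $z\ne0$, then $\cA'$ induces a translate of $\cA$ on $V\times\{1\}$, which is impossible because some element contains $H\times\{1\}$. So $z=0$, and then $v=0$.
\end{proof}

\subsection{Starting configurations}

Both examples below use the classical reversal of a regulus. The quadric $y=ax$ is the union of its lines with constant $a$, and also of its lines with constant $x$.

\begin{proposition}\label{prop_four}
For every $q$ there is a tight irreducible avsp of $\AG(4,q)$ of size $2q^2-q$ in which some $2$-dimensional subspace moves exactly $q^2+q-1$ elements.
\end{proposition}
\begin{proof}
Use coordinates $(a,b,x,y)$ and let $K=\{a=b=0\}$. For $r\in\F_q$ and $s,t\in\F_q\setminus\{0\}$ take
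\begin{gather*}
  D_{s,t}=\{a=s,\ b=t\},\qquad E_r=\{b=0,\ x=r,\ y=ra\},\qquad P_t=\{a=0,\ y=t\},\\
  \{a=s,\ b=0,\ y=sx+t\},\qquad \{a=0,\ b=t,\ y=0\}.
\end{gather*}
The $K$-fibre over $(a,b)$ is an element if $ab\ne0$. If $ab=0$, then the traces on it are the $q$ lines of slope $a$, except that for $b=0$ the line $y=ax$ is divided into its points. So we have an avsp. It is tight, since $\vec D_{1,1}\cap\vec E_0=0$. The subspace $K$ moves all elements except the $(q-1)^2$ flats $D_{s,t}$.

Let $Z$ be a cell containing at least two elements, and let $\bar Z$ be its projection to the $(a,b)$-plane. The sections of $Z$ with the fibres over $\bar Z$ are translates of each other. They are not points, since $Z$ would then contain two of the $E_r$, and these meet a common fibre.

Suppose that the sections are lines. Then $ab=0$ on $\bar Z$ and the section over $(a,b)$ has slope $a$. So $a$ is constant on $\bar Z$ and $Z$ contains no $E_r$. Each section is therefore a single trace, and $\bar Z$ is not a point. Hence $\bar Z$ is the axis $a=0$. The section over the origin shows that $Z$ contains some $P_t$, so $Z=P_t$, a contradiction.

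Thus the sections are whole fibres. Since $Z$ is not one of the $D_{s,t}$, the flat $\bar Z$ meets an axis. If it meets the axis $b=0$, then $E_0\subseteq Z$ and $\bar Z$ contains that axis. The same holds for the axis $a=0$, using $P_1$. As the axes meet, $\bar Z$ contains both, and $Z$ is the whole space.
\end{proof}

For $q=2$ the pairwise skew lines
\[
  L_0=\{000,001\},\quad L_1=\{100,110\},\quad L_2=\{011,111\},\quad L_3=\{010,101\}
\]
form a tight irreducible avsp of $\AG(3,2)$, and $\vec L_0$ moves three of them. The next example is one of the four of type $4^8$ classified in \cite[Section 4.3]{BFIK}. We include a direct verification.

\begin{proposition}\label{prop_six}
There is a tight irreducible avsp of $\AG(6,2)$ of size $8$ in which some $1$-dimensional subspace moves exactly three elements.
\end{proposition}
\begin{proof}
Use coordinates $(a,b,x,y,u_0,u_1)$. For $s\in\F_2$ map the hyperplane $H_s=\{a=s\}$ onto $\F_2^3$ by $\pi_s=(b,\,y+sx,\,u_s)$, and take the preimages of $L_1,L_2,L_3$. The remaining set $\{b=0,\ y=ax\}$ is partitioned by the two flats $E_r=\{b=0,\ x=r,\ y=ra\}$. A vector common to all directions has $a=b=x=y=0$ and then $u_0=u_1=0$. The $u_s$-axis moves exactly the three elements in $H_s$.

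The flats $E_0$ and $E_1$ are not parallel. So a cell $Z$ with at least two elements contains some $A=\pi_s^{-1}(L_i)$. If $Z\cap H_s=A$, then $Z\cap H_{s+1}$ is a translate of $A$. This is impossible, because all traces on $H_{s+1}$ are invariant under the $u_s$-axis. Hence $\pi_s(Z\cap H_s)$ contains a plane through $L_i$. The other two points of this plane lie on different lines $L_j$, so $Z$ contains a second element in $H_s$. It follows that $Z$ contains $H_s$, then $E_0$, and then the whole space.
\end{proof}

\subsection{Upper bounds and existence of the limit}

\begin{theorem}\label{thm_binary}
For all $n\ge6$ we have $\sigma_2(n)\le\lfloor 3n/2\rfloor-2$.
\end{theorem}
\begin{proof}
With $q=2$, $k=1$, and $s=3$, Lemma~\ref{lem_glue} adds two dimensions and three elements. Iterate it, starting from $\{L_0,\dots,L_3\}$ if $n$ is even and from Proposition~\ref{prop_six} if $n$ is odd.
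\end{proof}

\begin{theorem}\label{thm_limit}
For every $q$ the limit $\lambda_q=\lim_{n\to\infty}\sigma_q(n)/n$ exists. It equals the infimum of
\[
  \frac{(q-1)s}{1+(q-1)k}
\]
over all pairs $(\cA,K)$ as in Lemma~\ref{lem_glue}. In particular, $\lambda_q\le(q-1)(q^2+q-1)/(2q-1)$.
\end{theorem}
\begin{proof}
Let $\lambda$ be the infimum. It satisfies the stated bound by Proposition~\ref{prop_four}. Fix a pair $(\cA,K)$. Iterating Lemma~\ref{lem_glue} covers an arithmetic progression of dimensions. Every other large dimension is reached by a bounded number of applications of Lemma~\ref{lem_pad}, which add $O(\log n)$ elements. Hence $\limsup\sigma_q(n)/n\le\lambda$.

Conversely, let $n$ be large and let $\cA$ have size $m=\sigma_q(n)=O(n)$. Let $K$ be the direction of a largest element. Then $k\ge n-1-\log_qm>0$ and $0<s<m$. So $\lambda\le m/(n-1-\log_qm)$, which gives $\lambda\le\liminf\sigma_q(n)/n$.
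\end{proof}

\section{The minimum possible size for large field sizes}\label{sec_large}

We first show that an element of large codimension forces many elements whose directions almost contain its own. This is a weighted relative, for partitions, of the covering bounds of Jamison \cite{Jam} and of Alon and F\"uredi \cite{AF}.

\begin{lemma}\label{lem_jam}
Let $\cB$ be a partition of an affine space $F$ into flats, and let $A\in\cC\subseteq\cB$. Let $\mu$ be the density of $Z=\bigcup\cC$ in $F$, and put $r(B)=\dim\vec A-\dim(\vec A\cap\vec B)$. Then for every integer $h$,
\[
  \sum_{B\in\cB\setminus\cC}\bigl(r(B)+1\bigr)q^{-r(B)}\;\ge\;h(q-1)+q(1-q^h\mu).
\]
\end{lemma}
\begin{proof}
Let $\psi(\mu)$ be the maximum of the right-hand side over all integers $h$. The function $\psi$ is convex and decreasing, with $\psi(1)=0$ and $\psi(\mu/q)=\psi(\mu)+q-1$. Convexity gives
\begin{equation}\label{eq_psi}
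  \psi\bigl(\mu(1-s/q)\bigr)\le\psi(\mu)+s\qquad\text{for }0\le s\le q-1 .
\end{equation}

Place the origin in $A$ and choose a complete flag $A=F_0<F_1<\dots<F_k=F$ uniformly at random. For $B\notin\cC$ let $j\ge1$ be the first index with $B\cap F_j\ne\emptyset$. Then $B\cap F_j$ lies in a single coset $L\ne F_{j-1}$ of $F_{j-1}$. We say that $B$ \emph{enters} at $L$, and we put $s(B)=\min\{1,\#(B\cap F_j)/\#A\}$.

Fix $j$ and a coset $L\ne F_{j-1}$ of $F_{j-1}$ in $F_j$. A flat that meets $F_{j-1}$ has at most as many points in $L$ as in $F_{j-1}$. Hence
\[
  \#(Z\cap L)\ge\#(Z\cap F_{j-1})-\sum_{B\text{ enters at }L}\#(B\cap F_j).
\]
Let $s_L$ be the minimum of $1$ and $\sum_{B\text{ enters at }L}s(B)$. Since $A\subseteq Z\cap F_{j-1}$, we obtain $\#(Z\cap L)\ge(1-s_L)\,\#(Z\cap F_{j-1})$. So the densities $\mu_j$ of $Z$ in $F_j$ satisfy $\mu_j\ge\mu_{j-1}(1-\frac1q\sum_Ls_L)$. We have $\mu_0=1$ and $\mu_k=\mu$, so \eqref{eq_psi} yields $\psi(\mu)\le\sum_{B\notin\cC}s(B)$.

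It remains to bound the expectation of $s(B)$. Write $r=r(B)$ and use bars for images in $F/A$. The flat $\bar B$ misses $0$, so its direction is a hyperplane $H$ of its linear span $U$. With $j$ as above, let $e=\dim(\bar B\cap\bar F_j)$. Then $s(B)=\min\{1,q^{e-r}\}$, and $U\cap\bar F_{j-1}$ is an $e$-dimensional subspace of $H$. By symmetry the flag induced on $U$ is uniformly distributed. Its $i$-dimensional member lies in $H$ with probability at most $q^{-i}$, so $\Pr(e\ge i)\le q^{-i}$. Therefore
\[
  \mathbb{E}\,s(B)\le\sum_{i=0}^{r}q^{i-r}\Pr(e\ge i)\le(r+1)q^{-r}.\qedhere
\]
\end{proof}

For the rest of this section put $\eps=q^{-1/2}$. Define $f(0)=1$ and $f(k)=\eps2^{-k}$ for $k\ge1$. For an avsp $\cA$ of $V$ we use the potential
\[
  \Phi(K)=\sum_{B\in\cA}f\bigl(k_K(B)\bigr).
\]
It is nonnegative, and $\Phi(0)=\#\cA$.

\begin{proposition}\label{prop_line}
There is an absolute constant $C$ with the following property. If the elements meeting two given $K$-fibres have total weight $\mu$ with $0<\mu\le\frac12$, then some nonzero $T\le K^*$ satisfies
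\[
  \Phi(T^\perp)-\Phi(K)\ge\bigl(\tfrac12-C\eps\bigr)q^2\dim T .
\]
\end{proposition}
\begin{proof}
All implied constants are absolute, and we omit the index $K$. Write $G(T)=\Phi(T^\perp)-\Phi(K)\ge0$. By enlarging $C$ we may assume that $q$ is large, in particular $q\ge64$. We may also assume that $G(T)\le q^2\dim T$ for all $T$, since otherwise we are done.

An element $B$ contributes $g_T(B)=f(r)-f(k(B))\ge0$ to $G(T)$, where $r=k(B)-\dim(W(B)\cap T)$. If $W(B)\cap T\ne0$, then $r<k(B)$ and $g_T(B)\ge f(r)-f(r+1)$. For $q\ge64$ this gives
\begin{equation}\label{eq_gain}
  g_T(B)\ge\eps2^{-k(B)}\qquad\text{and}\qquad g_T(B)\ge(1-\eps)(r+1)q^{-r}.
\end{equation}

The two fibres span a line in $V/K$. Every element meets none, one, or all of the $q$ fibres on this line. Let $\cC$ be the set of elements that meet all of them, and $\cS$ the set of those that meet exactly one. Then $w(\cC)=\mu$ and $w(\cS)=q(1-\mu)$. Choose $A\in\cC$ with $k=k(A)$ minimal, and let $T=W(A)$. Since $\mu<1$, we have $k\ge1$.

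Every $B\in\cC\cup\cS$ shares a fibre with $A$, so \eqref{eq_gain} applies to it. The first inequality there shows that, for every $j\ge1$,
\begin{equation}\label{eq_deep}
  w\bigl(\{B\in\cC\cup\cS:k(B)\ge j\}\bigr)\le\eps^{-1}(2/q)^j\,G(T)\le k\,2^jq^{5/2-j}.
\end{equation}
In particular $\mu\le k2^kq^{5/2-k}$. Next apply Lemma~\ref{lem_jam} to the traces on each of the $q$ fibres. With the second inequality in \eqref{eq_gain} we get, for every integer $h$,
\begin{equation}\label{eq_own}
  \sum_{B\in\cS}g_T(B)\ge(1-\eps)\bigl(hq(q-1)+q^2(1-q^h\mu)\bigr).
\end{equation}

Suppose first that $k\ge4$, and take $h=\lceil k/2\rceil-1$. Then $q^h\mu\le k2^kq^{3/2-\lfloor k/2\rfloor}=O(\eps)$, uniformly in $k$. So \eqref{eq_own} gives $G(T)\ge(1-O(\eps))q^2\lceil k/2\rceil$, as required.

Now let $k\le3$ and put $T_0=\bigcap_{B\in\cC}W(B)\le T$. By \eqref{eq_deep} with $j=2$, the elements $B\in\cS$ with $k(B)=1$ have total weight at least $q(1-\mu-O(\eps))$. So there are at least $q^2(1-\mu-O(\eps))$ of them. Each shares a fibre with every element of $\cC$, and therefore satisfies $W(B)\le T_0$. Hence $T_0\ne0$ and
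\[
  G(T_0)\ge q^2\bigl(1-\mu-O(\eps)\bigr).
\]
If $\dim T_0=1$, this suffices because $\mu\le\frac12$. If $\dim T_0=2$ and $k=3$, it suffices because $\mu=O(\eps)$.

The remaining case is $T_0=T$ with $k\in\{2,3\}$. Then each $B\in\cC$ has $r=k(B)-k$, so \eqref{eq_gain} gives $\sum_{B\in\cC}g_T(B)\ge(1-\eps)q^k\mu$. Adding \eqref{eq_own} with $h=k-2$ we obtain $G(T)\ge(1-\eps)(k-1)q(q-1)$. This suffices, since $k-1\ge k/2$.
\end{proof}

\begin{theorem}\label{thm_large}
Every tight irreducible avsp of $\AG(d,q)$ of size $m$ satisfies
\[
  m\ge\left(\tfrac12q^2-Cq^{3/2}\right)(d-\log_qm).
\]
\end{theorem}
\begin{proof}
Since $m\le q^d$, we may assume that the first factor is positive. Let $K$ be the direction of a largest element, so that $\dim K\ge d-\log_qm$. This element is a $K$-component by itself. Hence $K$ and all of its subspaces have at least two components. As long as the current subspace is nonzero, Lemma~\ref{lem_comp}(b) and Proposition~\ref{prop_line} give a proper subspace of it for which $\Phi$ grows by at least $\frac12q^2-Cq^{3/2}$ per lost dimension. The process ends with $\Phi(0)=m$.
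\end{proof}

Since $\sigma_q(n)=O(n)$ for fixed $q$, Theorems~\ref{thm_limit} and~\ref{thm_large} imply \eqref{eq_main}.

\begin{corollary}
We have $\lambda_q=\frac12q^2+O(q^{3/2})$.
\end{corollary}

\section{The minimum possible size for arbitrary field sizes}\label{sec_all}

Throughout this section $\cA$ is a tight irreducible avsp of $V$.

\subsection{Chains of fibres}

\begin{definition}
A \emph{$K$-chain} is a sequence of $K$-fibres $F_1,\dots,F_l$ such that, for each $j$, the set $N_j$ of elements that meet $F_j$ but no earlier fibre is nonempty. We put $C_j=F_j\cap\bigcup N_j$ and call $F_j$ \emph{fresh} if $C_j=F_j$. The maximum length of a $K$-chain is denoted by $\ell(K)$.
\end{definition}

We have $\ell(V)=1$ and $\ell(0)=\#\cA$. In a longest chain the sets $N_j$ partition $\cA$.

Chains can be refined. Let $K'\le K$. To \emph{split} $F_j$ into $s$ pieces means to choose a sequence of $s$ $K'$-fibres inside $F_j$, each of which meets an element of $N_j$ that misses its predecessors. This is always possible with $s=1$. Splitting every $F_j$ and concatenating gives a $K'$-chain.

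We say that a nonzero $\xi\in K^*$ \emph{occurs} in a set of elements if $\xi\in W_K(A)$ for one of them. Lemma~\ref{lem_basic}(b) has the following consequence.
\begin{itemize}
\item[(S)] If $\xi$ occurs in $N_j$ but not in the other elements meeting $F_j$, then the layers of $\xi$, in any order, split $F_j$ into $q$ pieces.
\end{itemize}
This applies to the first $j$ for which $\xi$ occurs in $N_j$. Hence
\begin{equation}\label{eq_step}
  \ell(\ker\xi)\ge\ell(K)+q-1\qquad\text{whenever $\xi$ occurs in $\cA$.}
\end{equation}
We call $K$ \emph{saturated} if $\ell(\ker\xi)\le\ell(K)+q-1$ for all nonzero $\xi\in K^*$.

\begin{lemma}\label{lem_sat}
Let $K$ be saturated and let $F_1,\dots,F_l$ be a longest $K$-chain.
\begin{enumerate}
\item[(a)] If $\xi$ occurs in $N_j$ and in some $N_i$ with $i<j$, then $C_j$ lies in one layer of $\xi$.
\item[(b)] Every $C_j$ is a flat.
\item[(c)] Distinct fresh fibres of the chain belong to distinct $K$-components.
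\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A\in N_j$ with $\xi\in W_K(A)$. Suppose that some layer meets $C_j$ and misses $A$. This layer, followed by the one containing $A\cap F_j$, splits $F_j$ into two pieces. By (S) an earlier fibre splits into $q$ pieces, which contradicts saturation.

(b) Fix $A\in N_j$. For each $B\notin N_j$ that meets $F_j$, choose a form that has the traces of $A$ and $B$ in different layers. By (a), one of its layers contains $C_j$ and misses $B$. So $C_j$ is an intersection of layers, or all of $F_j$.

(c) Colour the sets $N_j$ in order. If $F_j$ is fresh, give $N_j$ a new colour. Otherwise give it the colour of some earlier element meeting $F_j$. We show by induction on $j$ that no form occurs in two colours within $N_1\cup\dots\cup N_j$.

Assume this for $j-1$. Elements that meet a common fibre share a nonzero form. So for each $i\le j$ all elements meeting $F_i$ have the same colour. If $\xi$ occurred in two colours, then (S) would apply to the first index at which it occurs in each of them. This would give $\ell(\ker\xi)\ge\ell(K)+2(q-1)$, a contradiction.

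Consequently any two elements that meet a common fibre have the same colour, and the colour is constant on components.
\end{proof}

We also need a bound for a special class of avsps, which for $q=2$ give dimensional dual hyperovals. Inequality \eqref{eq_dho} below is the one used in \cite[Lemma 22]{Tar}.

\begin{lemma}\label{lem_dho}
Let $\cB$ be an avsp such that no hyperplane contains two of its elements. Then all elements have the same codimension $c$. The intersection of their directions has codimension $1$ if $c=1$, and codimension at most $3q^{c-2}$ if $c\ge2$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem_basic}, and the case $c=1$ is clear. Let $c\ge2$, and let $W_1,\dots,W_{q^c}$ be the annihilators of the directions. By Lemma~\ref{lem_basic}(b), each projective point of $W_i$ lies in exactly $q-1$ of the other spaces. Any two of the spaces share a point. They share only one, since otherwise some nonzero form would take the same constant value on both elements. So if a subspace $S$ contains $j$ of the spaces other than $W_i$, then
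\begin{equation}\label{eq_dho}
  \#(W_i\cap S)\ge j+1 .
\end{equation}
Put $J=q^{c-2}$ and $S=W_1+\dots+W_J$. Adding these spaces one at a time gives
\[
  \dim S\le\sum_{i=1}^{J}\bigl(c-\lceil\log_qi\rceil\bigr)=2J+\frac{J-1}{q-1}\le3J-1 .
\]
By \eqref{eq_dho}, every $W_i$ meets $S$ in dimension at least $c-1$. Suppose that some $W_i$ is not contained in $S$. Its $q^{c-1}$ points outside $S$ lie in $(q-1)q^{c-1}$ further spaces, all of which are contained in $S+W_i$. By \eqref{eq_dho} again, $S+W_i$ contains all the spaces. Its dimension is at most $3J$.
\end{proof}

\subsection{The lower bound}

We use the potential
\[
  \Theta(K)=(8q-6)\,\ell(K)+4\,w_K(\cA)+\bigl((8q-2)(q-1)+1\bigr)\dim K .
\]
For a subspace $K'$ of codimension $t$ in $K$, define $x$ and $y$ by
\[
  \ell(K')-\ell(K)=(q-1)t+x,\qquad w_{K'}(\cA)-w_K(\cA)=(q-1)t+y .
\]
Then $x$ is an integer, $y\ge-(q-1)t$, and
\begin{equation}\label{eq_theta}
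  \Theta(K')-\Theta(K)=(8q-6)x+4y-t .
\end{equation}

\begin{proposition}\label{prop_step}
Every nonzero $K\le V$ has a proper subspace $K'$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $\Theta(K')\ge\Theta(K)$;
\item[(ii)] $\Theta(K')\ge\Theta(K)-3$, there is only one $K$-component, and there are at least two $K'$-components.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that no proper subspace satisfies (i). By \eqref{eq_theta}, we then have $x\le0$ whenever $t\le2$. So $K$ is saturated. By \eqref{eq_step}, the kernel of every form that occurs in $\cA$ is saturated as well.

Let $X$ be a $K$-component with $\#X\ge2$. Take a longest $K$-chain $F_1,\dots,F_l$, reordered so that the fibres belonging to $X$ come first. Let $\cB$ be an irreducible coarsening of the partition of $F_1$ into traces.

\medskip\noindent\emph{Step 1. No hyperplane of $F_1$ contains two elements of $\cB$.}
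Let $H$ be a layer of a form $\eta$ in $F_1$ that contains some $D\in\cB$, and let $Y$ be the union of all elements of $\cB$ inside $H$. Split $F_1$ into the layers of $\eta$, with $H$ last. This gives a longest $(\ker\eta)$-chain.

Consider any $D'\in\cB$ that meets $H\setminus Y$. It meets all layers of $\eta$. Choose $\xi$ with $D$ and $D'$ in different layers. The restriction of $\xi$ to $\ker\eta$ is nonzero. It occurs both in the first and in the $q$-th set of the new chain. By Lemma~\ref{lem_sat}(a), $Y$ lies in one layer of $\xi$, and this layer misses $D'$. Thus $Y$ is an intersection of layers. So $Y$ is a proper cell of $\cB$, that is, $Y=D$.

\medskip\noindent\emph{Step 2. There are only two possibilities for $\cB$.}
By Lemma~\ref{lem_dho} we have $\cB=\{D_1,\dots,D_{q^c}\}$ with all $D_i$ of codimension $c$ in $F_1$. From now on let $K'=\bigcap_i\vec D_i$, with $t,x,y$ as above. Choosing one $K'$-fibre in each $D_i$ splits $F_1$ into $q^c$ pieces that meet pairwise disjoint sets of elements. Hence both $x$ and $y$ are at least $e=q^c-1-(q-1)t$.

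Let $c\ge2$ and $J=q^{c-2}$. Then $t\le3J$, so $e\ge(q^2-3q+3)J-1$. Unless $q=c=2$, this is at least $J/2$, and \eqref{eq_theta} is at least $7J-3J>0$. If $q=c=2$, then no two $D_i$ are parallel, by Step~1, and so $t=3$. Two cases remain, both with $e=0$:
\begin{itemize}
\item[(I)] $c=t=1$;
\item[(II)] $q=c=2$, $t=3$, and the $D_i/K'$ are four lines of $\AG(3,2)$ with distinct directions.
\end{itemize}

\noindent\emph{Step 3. The subspace $K'$ is saturated.}
Since $y\ge0$ and $t\le3$, formula \eqref{eq_theta} forces $x=0$ and $y<t/4$. If $K'$ were not saturated, some hyperplane $K''$ of $K'$ would satisfy
\[
  \Theta(K'')-\Theta(K)\ge(8q-6)-4(q-1)-4>0 .
\]
So $K'$ is saturated, and the refined chain from Step~2 is a longest $K'$-chain. By Lemma~\ref{lem_sat}(c), its first $q^c$ fibres belong to distinct $K'$-components $X_1,\dots,X_{q^c}$. If there is only one $K$-component, we have obtained (ii). We therefore assume that there are at least two and derive a contradiction.

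\medskip\noindent\emph{Step 4. Regular elements.}
Since $x=0$, no further splitting is possible. So all elements with trace in $D_i$ meet the same $K'$-fibres of $F_1$, namely those in $D_i$. Likewise, for $j\ge2$ all elements of $N_j$ meet the same $K'$-fibres of $F_j$.

Call $A\in\cA$ \emph{regular of type $i$} if $A\in X_i$ and $(\vec A\cap K)+K'=\vec D_i$. All elements of $N_1$ are regular, and those of each type have total $K$-weight $q^{-c}$. A regular element satisfies $w_{K'}(A)=q^cw_K(A)$. Hence
\begin{equation}\label{eq_y}
  \sum_{A\notin N_1}\bigl(w_{K'}(A)-w_K(A)\bigr)=y<\frac t4 .
\end{equation}
As $q^c-1\ge t$, the regular elements outside $N_1$ have total $K$-weight less than $\frac14$. In particular,
\begin{equation}\label{eq_type}
  \text{the regular elements of any one type have total $K$-weight less than }q^{-c}+\tfrac14 .
\end{equation}
Lemma~\ref{lem_comp}(a) gives $w_K(X)\ge\frac32$, so $X$ contains an element that is not regular.

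Let $j$ be the first index for which $N_j$ contains such an element. Then $F_j$ belongs to $X$, and all elements outside $N_j$ that meet $F_j$ are regular. By Lemma~\ref{lem_sat}(b) and (c), $C_j$ is a proper flat of $F_j$. Its density $\mu=w_K(N_j)$ is thus a power of $q$ with $\mu\le1/q$. Let $R$ be the image of $C_j$ in $F_j/K'$. All $K'$-fibres in $R$ belong to the same $K'$-component, and $C_j$ has density $\theta=w_{K'}(N_j)$ in each of them.

\medskip\noindent\emph{Step 5. Case (I) is impossible.}
Here $F_j/K'$ is a line. Suppose that $R$ is a point. If $\theta<1$, then this $K'$-fibre meets a regular element, and so the elements of $N_j$ are regular too. If $\theta=1$, then $y\ge1-1/q$, contrary to \eqref{eq_y}.

So $R$ is the whole line. The regular elements meeting $F_j$ then have a common type, and their total $K$-weight is $1-\mu$. By \eqref{eq_type} we have $\frac34-\frac1q<\mu\le\frac1q$, which forces $q=2$ and $\mu=\frac12$. Thus $C_j$ is a layer of a form $\eta$ that does not vanish on $K'$, and every trace on $F_j$ lies in a layer of $\eta$.

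The elements meeting $F_j$ have total $K'$-weight $\frac12+1$. Their weights double on passing to $K''=K'\cap\ker\eta$. Hence $w_{K''}(\cA)\ge w_K(\cA)+1+\frac32$, while \eqref{eq_step} gives $\ell(K'')\ge\ell(K)+2$. By \eqref{eq_theta}, $\Theta(K'')-\Theta(K)\ge4\cdot\frac12-2=0$, a contradiction.

\medskip\noindent\emph{Step 6. Case (II) is impossible.}
Here $F_j/K'$ is a copy of $\AG(3,2)$. The trace of a regular element of type $i$ projects onto a line parallel to $D_i/K'$, and it has equal density in the two corresponding $K'$-fibres. Each $K'$-fibre meets regular elements of at most one type. Together the regular elements have density $1$ in the fibres outside $R$ and density $1-\theta<1$ in the fibres in $R$.

It follows that the complement of $R$ is a disjoint union of lines, each covered by regular elements of a single type and of total $K$-weight $\frac14$. By \eqref{eq_type} these lines have distinct types, so no two of them are parallel. Hence $R$ is neither a point nor a plane.

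If $R$ is the whole space, then one type has $K$-weight at least $1-\mu\ge\frac12$, contrary to \eqref{eq_type}. So $R$ is a line. If $\theta<1$, then $R$ is the image of the trace of a regular element, and the elements of $N_j$ are regular of the same type. If $\theta=1$, then $y\ge1-\frac14$, contrary to \eqref{eq_y}.
\end{proof}

\begin{theorem}\label{thm_all}
Every tight irreducible avsp of $\AG(d,q)$ of size $m$ satisfies
\[
  m\ge(q-1)d+1+\frac{d-3}{8q-2}.
\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop_step} repeatedly, starting from $K=V$, until $0$ is reached. The number of components never decreases, so alternative (ii) is used at most once. Hence $\Theta(0)-\Theta(V)\ge-3$. For $K=V$ and $K'=0$ we have $t=d$ and $x=y=m-1-(q-1)d$. The claim now follows from \eqref{eq_theta}.
\end{proof}

Together with Theorem~\ref{thm_binary} this gives:

\begin{corollary}
For $n\ge6$ we have $\frac{15n-4}{14}\le\sigma_2(n)\le\left\lfloor\frac{3n}{2}\right\rfloor-2$.
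\end{corollary}

\section{Conclusion}\label{sec_concl}

The limit $\lambda_q$ asked for in \cite{BFIK} exists and is asymptotic to $q^2/2$. Without irreducibility the corresponding constant is $q-1$ by \cite{Tar}, so over large fields irreducibility costs a factor of about $q/2$. Theorem~\ref{thm_all} shows that it costs a factor larger than $1$ over every field. The exact value of $\lambda_q$ is not known for any $q$, and we end with three questions.

\begin{enumerate}
\item Is $\lambda_2=\frac32$? By Theorem~\ref{thm_limit} this holds iff $s\ge\frac32(k+1)$ for all binary pairs $(\cA,K)$ as in Lemma~\ref{lem_glue}.
\item Is $\sigma_2(n)=\lfloor3n/2\rfloor-2$ for all $n\ge6$? The computations in \cite{BFIK} confirm this for $n\le8$.
\item Is $\lambda_q=(q-1)(q^2+q-1)/(2q-1)$ for all sufficiently large $q$?
\end{enumerate}

\end{document}
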